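# Random Cayley graphs of nilpotent groups: exact diameters and the sharp range of the nilpotency class

Claude

*Autonomous unpublished manuscript*

**Abstract.** El-Baz and Pagano proved a limit law for the diameter of a random undirected Cayley graph of a finite nilpotent group $G$ of bounded rank and bounded class. We show that this diameter is, with high probability, exactly the diameter of the abelianisation. For rank at most $r$ and $k>r$ generators, this holds for class up to $(1-\varepsilon)\log|G^{\rm ab}|/(k\log r)$, and the constant $1/(k\log r)$ is optimal. In the same range we prove the limit law for directed graphs and determine when the directed diameter equals that of the abelianisation.

## 1. Introduction

Let $G$ be a finite nilpotent group of class $c$, generated by a tuple $S=(s_1,\dots,s_k)$. The *rank* of $G$ is its minimal number of generators. Let $\operatorname{diam}(G,S)$ be the least $\ell$ such that every element is a word of length at most $\ell$ in the $s_j^{\pm1}$. Define the directed diameter $\operatorname{diam}^+(G,S)$ in the same way using *positive* words, that is, words without inverses. Throughout,
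$$A=G/G',\qquad N=|A|,\qquad D=\operatorname{diam}(A,S),\qquad D^+=\operatorname{diam}^+(A,S).$$
Clearly $\operatorname{diam}(G,S)\ge D$ and $\operatorname{diam}^+(G,S)\ge D^+$. A *random* $S$ is uniform among generating $k$-tuples, with $k$ fixed, and *whp* means with probability tending to $1$.

For a lattice $\Lambda\subset\mathbb R^k$, let $R(\Lambda)$ and $R^+(\Lambda)$ be the least $R$ such that $\Lambda+RP=\mathbb R^k$, where $P$ is respectively
$$P_0=\{y:|y|_1\le1\}\qquad\text{or}\qquad P_+=\{y: y\ge0,\ |y|_1\le 1\}.$$

### Previous results

Building on Marklof and Strömbergsson [MS], Shapira and Zuck [SZ] treated abelian groups of rank less than $k$. They proved that $N^{-1/k}D$ and $N^{-1/k}D^+$ converge in distribution to $R(\Lambda)$ and $R^+(\Lambda)$, where $\Lambda$ is a Haar-random unimodular lattice.

El-Baz and Pagano [EP] extended the undirected law to nilpotent groups of bounded class. They used the inequality
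$$\operatorname{diam}(G,S)\le D+O_{k,c}(\sqrt D),$$
for which see also Breuillard and Tointon [BT, Lemma 4.11]. They asked for the true size of $\operatorname{diam}(G,S)-D$ when $S$ is random.

Hermon and Huang [HH, Theorem 4] made the error term explicit, bounding it by
$$\sum_{i=2}^c2^{5i+7}k^i\big(2^{2i}+c\lceil D/k\rceil^{1/i}\big).$$
This implies the undirected limit law when $\limsup c/\log N<1/(k\log(128k))$. Hermon, Huang and Salez [HHS] refined this approach to reduce relaxation and mixing times to the abelianisation. Their hypothesis allows $c$ to be a small multiple of $(\log N)/k$, and is sharp for that problem up to a constant factor.

The conjecture of Hermon and Thomas [HT] that motivated [EP] was made for directed graphs, which [EP] does not treat. Babai's general bound $\operatorname{diam}^+=O(\operatorname{diam}^2\log^3|G|)$ [Bab] is too weak to give a limit law.

### New results

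Groups of rank $1$ are abelian, so we take $r\ge2$.

**Theorem A.** *Fix $k>r\ge2$. Let $G$ run through a sequence of finite nilpotent groups of rank at most $r$, with $N\to\infty$ and*
$$\limsup\frac{c}{\log N}<\frac1{k\log r}.\tag{1}$$
*Let $S$ be a random generating $k$-tuple.*

1. *Whp, $\operatorname{diam}(G,S)=D$.*
2. *The pair $N^{-1/k}\big(\operatorname{diam}(G,S),\operatorname{diam}^+(G,S)\big)$ converges in distribution to $(R(\Lambda),R^+(\Lambda))$, with $\Lambda$ Haar-random in $\mathrm{SL}_k(\mathbb R)/\mathrm{SL}_k(\mathbb Z)$.*
3. *Put $K_j=\langle s_i:i\ne j\rangle$. Whp the following equivalence holds: $\operatorname{diam}^+(G,S)=D^+$ if and only if $K_j'=G'$ for every $j$.*

Part 1 answers the question from [EP] mentioned above: the difference is zero. To our knowledge, parts 1 and 3 and the directed law are new even for bounded class. The range (1) is optimal.

**Theorem B.** *For all $k>r\ge2$ there is a sequence of finite nilpotent groups of rank at most $r$, with $c/\log N\to1/(k\log r)$, such that $N^{-1/k}\operatorname{diam}(G,S)\to\infty$ uniformly over all generating $k$-tuples $S$.*

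Theorem A rests on a deterministic result. The *content* of a positive word is the vector in $\mathbb Z_{\ge0}^k$ counting the occurrences of each letter. The words with a given content lie in one coset of $G'$. Call the content *full* if they represent every element of that coset.

**Theorem C.** *Let $k\ge r\ge2$ and $\rho>r$. There is a constant $C=C(k,r,\rho)$ with the following property. For every finite nilpotent group $G$ of rank at most $r$ and class at most $c$, and every generating $k$-tuple $S$, there is a full content $m$ with*
$$|m|_1\le T:=C(\sqrt D+\rho^c).$$
*Consequently $\operatorname{diam}(G,S)\le D+T$ and $\operatorname{diam}^+(G,S)\le D^++T$.*

Section 6 shows that one cannot take $\rho<r$, and that the term $\sqrt D$ cannot in general be reduced in the undirected inequality.

**Corollary D.** *Fix $k\ge d\ge3$. Let $G$ be the group of $d\times d$ upper unitriangular matrices over $\mathbb Z/q\mathbb Z$, with $q\to\infty$. Then Theorem A holds with $N=q^{d-1}$. For prime $q$, $\operatorname{diam}^+(G,S)=D^+$ whp. For even $q$, this equality fails with probability bounded away from zero.*

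In particular, the Hermon–Thomas conjecture holds in its directed setting.

There are three main ingredients.

- The basic commutators of weight $n$ have total length $r^{n+o(n)}$, although individual ones have length of order $2^n$ (Lemma 1).
- An isoperimetric inequality lets us pass to positive words with only logarithmic loss (Lemma 4).
- A generic lattice covering of $\mathbb Z^k$ by a rational polytope does not need the points near faces of codimension two (Proposition 6).

## 2. Commutator estimates

Write $\gamma_i$ for the terms of the lower central series of $G$, and $\bar g$ for the image of $g$ in $A$. We use two standard facts [Ha, Chapters 10–11]. First, a set generates $G$ if and only if its image generates $A$. Second, modulo $\gamma_{i+1}$, a commutator of weight $i$ depends only on the images in $A$ of its $i$ entries, and is additive in each. In particular, $\gamma_i/\gamma_{i+1}$ has exponent dividing $N$.

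Recall the *basic commutators* in letters $x_1,\dots,x_r$. They are totally ordered, with smaller weights first. The letters are basic. A bracket $[u,v]$ is basic when $u,v$ are basic, $u>v$, and either $u$ is a letter or $u=[u',u'']$ with $u''\le v$.

Let $\mathcal B_n$ be the set of basic commutators of weight $n$. Evaluated at any generating $r$-tuple of $G$, they generate $\gamma_n/\gamma_{n+1}$. A basic commutator is determined by its *foliage*, the string obtained by erasing its brackets [Re, §4.1]. Thus $|\mathcal B_n|\le r^n$ and $|\gamma_n/\gamma_{n+1}|\le N^{r^n}$.

Define the length of a formal commutator by $\ell(x_j)=1$ and $\ell([u,v])=2\ell(u)+2\ell(v)$. If $w$ is viewed as a binary tree, then $\ell(w)$ is the sum of $2^{\rm depth}$ over its leaves.

**Lemma 1.** *For $\rho>r\ge2$, we have $\sum_{w\in\mathcal B_n}\ell(w)=O_{r,\rho}(\rho^n)$.*

*Proof.* Fix an integer $m\ge2$ with $2^{1/m}r<\rho$. Call a basic commutator *small* if its weight is less than $m$, and let $M$ be the number of small ones. Call a basic commutator a *comb* if it is a letter or has the form $[u,v]$ with $v$ small.

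If $[u,v]$ is a comb, then so is $u$, by the condition $u''\le v$. Hence every comb has the form
$$[\cdots[[x_j,v_1],v_2],\dots,v_t]\qquad\text{with }v_1\le\dots\le v_t\text{ small}.$$
It is determined by $j$ and the multiplicities of the small commutators. So there are at most $r(n+1)^M$ combs of weight at most $n$.

For $w\in\mathcal B_n$, let $a(w)$ be the largest weight of a comb occurring as a subtree of $w$. Follow a path from the root to a leaf. At a node that is not a comb, both children have weight at least $m$, so the next step lowers the weight by at least $m$. The path therefore reaches a comb within $n/m$ steps, and a leaf within $a(w)$ further steps. Thus
$$\ell(w)\le n\,2^{n/m+a(w)}.$$

If $a(w)=a$, the foliage of $w$ is determined by a comb of weight $a$, its position, and the other $n-a$ letters. So at most $nr(n+1)^Mr^{n-a}$ elements of $\mathcal B_n$ have $a(w)=a$. Since $2^ar^{-a}\le1$, summing over $a$ gives
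$$\sum_{w\in\mathcal B_n}\ell(w)\le rn^3(n+1)^M(2^{1/m}r)^n=O(\rho^n).\qquad\square$$

The next lemma allows us to work with $r$ letters instead of $k$.

**Lemma 2.** *Let $\eta>0$. If $G$ has rank at most $r$, then it is generated by $r$ elements of $S$-length $O_{k,\eta}(N^\eta)$.*

*Proof.* Let $\omega$ be the number of primes dividing $N$. We choose the elements one at a time. At each stage, consider the primes $p\mid N$ for which the elements already chosen do not span $A/pA$. For each such $p$, choose a nonzero homomorphism $f_p:A\to\mathbb F_p$ vanishing on those elements. Let $j(p)$ be the largest $j$ with $f_p(\bar s_j)\neq0$.

We seek $x=s_1^{z_1}\cdots s_k^{z_k}$ with $f_p(\bar x)\ne0$ for all these $p$. Choose $z_1,\dots,z_k$ in order. The only requirement on $z_j$ is to avoid one residue class modulo each $p$ with $j(p)=j$. By inclusion–exclusion, any $M$ consecutive integers contain at least $2^{-\omega}M-2^\omega$ admissible values. We may therefore take $0\le z_j\le4^\omega$.

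Each stage enlarges the span in every $A/pA$ that is not yet spanned. Since $\dim A/pA\le r$, after $r$ stages the chosen elements generate $A$, and hence $G$. Their lengths are at most $k4^\omega=O_{k,\eta}(N^\eta)$. $\square$

We also need the usual distortion estimates, in essentially the form used in [BT, EP, HH].

**Lemma 3.** *Let $i\ge2$.*

*(a) Every element of $\gamma_i/\gamma_{i+1}$ is an integer combination of the $k^i$ commutators $[s_{j_1},[s_{j_2},\dots,s_{j_i}]\cdots]$, with coefficients of absolute value at most $D$.*

*(b) Let $w$ be a formal commutator of weight $i$, evaluated at elements of $S$-length at most $M$. If $b\ge2$ and $|e|<b^i$ are integers, then $w^e$ is congruent modulo $\gamma_{i+1}$ to a word of length at most $ibM\ell(w)$ in which every $s_j$ has exponent sum zero.*

*Proof.* (a) These commutators generate $\gamma_i/\gamma_{i+1}$. In any combination, merge the terms with the same $j_1,\dots,j_{i-1}$ into one commutator, with last entry $y\in A$. Write $y=\sum z_j\bar s_j$ with $|z|_1\le D$, and expand again.

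(b) Write $|e|$ in base $b$. This expresses it as a sum of $i$ terms, each a product of $i$ integers in $[0,b]$. For each term, raise the $i$ entries of $w$ to these powers. Multiply the resulting words, and invert if $e<0$. $\square$

## 3. Positive words and the proof of Theorem C

The use of expansion to control directed diameters goes back to Babai [Bab]. To retain the sharp exponential rate we need the following analogue of the edge-isoperimetric inequality for the cube.

Let $\Gamma$ be a group generated by a finite tuple $S$. Let
$$H=H_0\trianglerighteq H_1\trianglerighteq\dots\trianglerighteq H_J=1$$
be finite subgroups, and put $q_j=[H_{j-1}:H_j]$. Suppose every coset of $H_j$ in $H_{j-1}$ contains an element of word length at most $\ell_j$, with inverses allowed. The *cost* of the chain is
$$W=\sum_j\ell_j(1+\log q_j).$$
For a finite nonempty set $B\subset\Gamma$, put
$$h(B)=\max_{s\in S}\frac{|Bs\setminus B|}{|B|},\qquad \Delta(B)=\frac1{|B|}\sum_{x\in B}\log\frac{|H|}{|B\cap xH|}.$$

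**Lemma 4.** $\Delta(B)\le W\,h(B)$.

*Proof.* The function $g\mapsto|Bg\setminus B|$ is subadditive and invariant under inversion. So it is at most $\ell\, h(B)|B|$ on elements of length at most $\ell$.

For $x\in B$, put
$$y_j(x)=q_j\frac{|B\cap xH_j|}{|B\cap xH_{j-1}|}\in(0,q_j].$$
Then $\prod_jy_j(x)=|H|/|B\cap xH|$.

Fix $j$, and let $g$ run through a transversal for $H_j$ in $H_{j-1}$ consisting of elements of length at most $\ell_j$. For $E=B\cap xH_j$, the sets $Eg$ are disjoint subsets of $xH_{j-1}$. Hence
$$\sum_g|Eg\setminus B|\ge\big(q_j|E|-|B\cap xH_{j-1}|\big)_+=q_j|E|\,\big(1-1/y_j(x)\big)_+ .$$
Summing over the cosets of $H_j$ that meet $B$ gives
$$\sum_{x\in B}\big(1-1/y_j(x)\big)_+\le\frac1{q_j}\sum_g|Bg\setminus B|\le \ell_j\,h(B)|B|.$$

For $1<y\le q$ we have
$$\frac{\log y}{1-1/y}=\log y+\frac{\log y}{y-1}\le\log q+1.$$
So $\log y\le(1+\log q)(1-1/y)_+$ for all $0<y\le q$. Apply this to $y_j(x)$, and sum over $x$ and $j$. $\square$

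**Proof of Theorem C.** We may assume $G\neq1$. Implied constants depend only on $k,r,\rho$. Put $U=\sqrt D+\rho^c\ge3$. Then
$$N\le(2D+1)^k\le(3U^2)^k,\qquad \log|G|\le2r^c\log N=O(U^2).\tag{2}$$

To keep track of content, let $\Gamma\le G\times\mathbb Z^k$ be generated by the pairs $(s_j,e_j)$, where $e_1,\dots,e_k$ is the standard basis. Then $\Gamma\cap(G\times\{0\})=G'\times\{0\}$. Put $H=\gamma_3\times\{0\}$, a normal subgroup of $\Gamma$. The words in Lemma 3(b) have zero exponent sums, so their length bounds hold in $\Gamma$.

*Step 1: $H$ has a chain of cost $W=O(U^{1-\kappa})$, where $\kappa=\kappa(k,r,\rho)>0$.*

Fix $\rho_1\in(r,\rho)$ and put $\theta=\max(2/3,\log\rho_1/\log\rho)<1$. Choose $\eta>0$ so that $\kappa:=1-\theta-6k\eta>0$. We refine the series $\gamma_3\ge\gamma_4\ge\cdots$ as follows.

For $3\le i\le1/\eta$, keep $\gamma_i\ge\gamma_{i+1}$ as a single step. The logarithm of its index is $O(\log N)$. Lemma 3, with $b=\lfloor D^{1/i}\rfloor+1$, gives coset representatives of length $O(D^{1/3})$.

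For $1/\eta<i\le c$, evaluate $\mathcal B_i$ at the generators from Lemma 2, and adjoin these elements to $\gamma_{i+1}$ one at a time. The factor belonging to $w\in\mathcal B_i$ is cyclic of order at most $N$, and is generated by $w$. Lemma 3(b), with $b=\lceil N^{1/i}\rceil\le 2N^\eta$, gives representatives of length $O(iN^{2\eta}\ell(w))$.

By Lemma 1, applied with a base strictly between $r$ and $\rho_1$, we have $\sum_{i\le c}i\sum_{w\in\mathcal B_i}\ell(w)=O(\rho_1^c)$. Using (2), we obtain
$$W=O\big(N^{3\eta}(D^{1/3}+\rho_1^c)\big)=O(U^{6k\eta+\theta})=O(U^{1-\kappa}).$$

*Step 2: the positive words with some fixed content, of size $O(U)$, cover a coset of $\gamma_3$.*

We may assume $H\ne1$. Let $B_i\subset\Gamma$ consist of the elements represented by positive words of length at most $i$. Let $t\ge U$ be an integer, and suppose that $B_t$ contains at most half of every coset of $H$. We show that $t=O(1)$.

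The set $B_t$ meets at most $Q=(t+1)^k|\gamma_2/\gamma_3|$ cosets of $H$. Hence, for $0\le i\le t$,
$$u_i:=\log\frac{Q|H|}{|B_i|}\ge\log2.$$
Also $\Delta(B_i)\ge\log2$ and $\Delta(B_i)\ge\log(|H|/|B_i|)=u_i-\log Q$. Together these give
$$u_i\le(1+\log_2Q)\,\Delta(B_i).$$

Since $B_{i+1}\supset B_i\cup B_is$ for each generator $s$, and $h(B_i)\le1$, Lemma 4 gives, for $i<t$,
$$u_i-u_{i+1}\ge\log(1+h(B_i))\ge\frac{h(B_i)}2\ge\frac{u_i}{2W(1+\log_2Q)}.$$
Iterate this inequality, using $u_0=\log(Q|H|)$ and $u_t\ge\log 2$. By Step 1 and (2),
$$t\le2W(1+\log_2Q)\log\log_2(Q|H|)=O\big(t^{1-\kappa}(\log t)^2\big).$$
Thus $t=O(1)$, as claimed.

It follows that, for some $t=O(U)$, the set $Y=B_t\cap xH$ contains more than half of some coset $xH$. For any $g\in x^2H$, the subsets $gY^{-1}$ and $Y$ of $xH$ must meet. So $x^2H=YY\subset B_{2t}$. All elements of $x^2H$ have the same $\mathbb Z^k$-coordinate, so the positive words representing them have the same content.

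*Step 3: the layer $\gamma_2/\gamma_3$.*

By Lemma 3(a), every element of $\gamma_2/\gamma_3$ has the form $\prod_{i<j}[s_i,s_j]^{n_{ij}}$ with $|n_{ij}|\le2D$. Put $b=\lceil2\sqrt D\,\rceil$.

One passes from $s_j^bs_i^b$ to $s_i^bs_j^b$ by $b^2\ge4D$ adjacent transpositions. Modulo $\gamma_3$, each transposition multiplies the value of the word by the central element $[s_i,s_j]$. Concatenate one such block for each pair $i<j$, and vary the blocks independently. The resulting words all have content $(k-1)b\,(1,\dots,1)$, and their images in $G/\gamma_3$ cover a coset of $\gamma_2/\gamma_3$.

Following these words by those of Step 2 gives a full content $m$ with $|m|_1=O(U)$.

Finally, the coset of $G'$ belonging to $m$ can be moved to any other coset by a word of length at most $D$, or by a positive word of length at most $D^+$. This proves the two diameter bounds. $\square$

We record three consequences. Say that $z\in\mathbb Z^k$ *represents* the element $\sum z_j\bar s_j$ of $A$.

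**(C1)** If $m$ is full and $z\ge m$ coordinatewise, then $z$ is full. Indeed, one can append a fixed word of content $z-m$.

**(C2)** If $z$ represents $\bar g$, then $g$ has length at most $|z|_1+2T$. Indeed, every element of $G'$ is a quotient of two words of content $m$.

**(C3)** If $z$ represents $\bar g$ and $\min_j|z_j|\ge T$, then $g$ has length at most $|z|_1$. To see this, invert those $s_j$ for which $z_j<0$. This does not change $D$, so Theorem C and (C1) apply to the new tuple with the same $T$.

## 4. Coverings by generic lattices

Call a lattice $\Lambda=g\mathbb Z^k$ *generic* if the $k^2$ entries of $g$ are linearly independent over $\mathbb Q$. This does not depend on the basis. Haar-almost every unimodular lattice is generic, because each nonzero linear form in the entries vanishes only on a null subset of $\mathrm{SL}_k(\mathbb R)$. For generic $\Lambda$,
$$a\cdot v\ne0\qquad\text{for all }a\in\mathbb Q^k\setminus\{0\},\ v\in\Lambda\setminus\{0\}.\tag{3}$$

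Let $P=\{y:a_i\cdot y\le b_i\ \text{for } i\in I\}$ be a $k$-dimensional polytope, with rational $a_i,b_i$ and one inequality for each facet. Assume $0\in P$, so that all $b_i\ge0$. Given $x\in\mathbb R^k$ and $R>0$, call $(v,i)\in\Lambda\times I$ *tight* if
$$x-v\in RP\qquad\text{and}\qquad a_i\cdot(x-v)=Rb_i.$$

**Lemma 5.** *Let $\Lambda$ be generic. Take a set of tight pairs $(v,i)$ in which each $v$ occurs at most twice. Then the vectors $(a_i,b_i)\in\mathbb Q^{k+1}$, listed once for each pair, are linearly independent.*

*Proof.* Otherwise take a minimal dependent subfamily. Denote its data by $v_\alpha,a_\alpha,b_\alpha$ for $1\le\alpha\le p$. Up to scaling there is a unique relation $\sum\beta_\alpha(a_\alpha,b_\alpha)=0$, and we may take all $\beta_\alpha$ rational and nonzero. The space
$$\mathcal R=\Big\{\zeta\in\mathbb Q^p:\sum\zeta_\alpha a_\alpha=0\Big\}$$
has dimension at most $2$, since one further linear condition cuts it down to $\mathbb Q\beta$.

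Tightness gives $\sum\beta_\alpha\,a_\alpha\cdot v_\alpha=0$. Write $v_\alpha=gm_\alpha$ with $m_\alpha\in\mathbb Z^k$. By genericity, the coefficient of each entry of $g$ in this equation vanishes. That is,
$$\sum_\alpha\beta_\alpha\, m_{\alpha,l}\,a_\alpha=0\qquad(1\le l\le k).$$
Hence $(\beta_\alpha\varphi(m_\alpha))_\alpha\in\mathcal R$ for every affine function $\varphi:\mathbb Q^k\to\mathbb Q$. Since $\dim\mathcal R\le2$, the points $m_\alpha$ are collinear, and so are the $v_\alpha$.

Suppose three of the $v_\alpha$ are distinct. The corresponding points $x-v_\alpha$ lie in $RP$, and the middle one lies on a facet. That facet then contains all three, contradicting (3).

So the $m_\alpha$ take at most two values. We may therefore choose $\varphi$ equal to $1$ at $m_1$ and to $0$ at the other value, if there is one. This gives $\sum_{v_\alpha=v_1}\beta_\alpha a_\alpha=0$. Taking the inner product with $x-v_1$ gives $\sum_{v_\alpha=v_1}\beta_\alpha b_\alpha=0$ as well. This is a nontrivial relation among the vectors $(a_i,b_i)$ of one facet or of two distinct facets, which is impossible. $\square$

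**Proposition 6.** *Let $L_n\subset\mathbb Z^k$ be lattices and let $\lambda_n\to\infty$. Suppose that $L_n/\lambda_n$ converges to a generic lattice $\Lambda$, that $D_n/\lambda_n\to R\in(0,\infty)$, and that $\mathbb Z^k\subset L_n+D_nP$. Then there is $\varepsilon>0$ such that, for all large $n$, every class of $\mathbb Z^k/L_n$ contains a point $z\in D_nP$ satisfying*
$$a_i\cdot z\le D_nb_i-\varepsilon\lambda_n\quad\text{for all but at most one }i\in I.$$

*Proof.* Suppose not. Along a subsequence, there are $\varepsilon_n\to0$ and $x_n\in\mathbb Z^k$ whose class contains no such point for $\varepsilon=\varepsilon_n$. We may assume that $x_n\in D_nP$ and that $x_n/\lambda_n\to x$.

Write $L_n=\lambda_ng_n\mathbb Z^k$ and $\Lambda=g\mathbb Z^k$ with $g_n\to g$. For $v=gm\in\Lambda$, put $v_n=\lambda_ng_nm\in L_n$. The set $V=\{v\in\Lambda:x-v\in RP\}$ is finite. After passing to a further subsequence, each $v\in V$ is of one of two types.

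- *Outer:* there is a fixed $i(v)$ with $a_{i(v)}\cdot(x_n-v_n)>D_nb_{i(v)}$ for all $n$. Passing to the limit shows that $(v,i(v))$ is tight.
- *Inner:* $x_n-v_n\in D_nP$ for all $n$. By the choice of $x_n$, two facet inequalities hold with slack less than $\varepsilon_n\lambda_n$. We may take their indices $i(v)\ne i'(v)$ to be fixed. Then $(v,i(v))$ and $(v,i'(v))$ are tight.

By Lemma 5, there is $(w,\xi)\in\mathbb Q^k\times\mathbb Q$ for which $a_i\cdot w-b_i\xi$ takes any prescribed rational values on these pairs. Prescribe $0$ for each outer pair, and $+1$ and $-1$ for the two pairs of each inner $v$. After multiplying by a nonzero integer, we may assume $w\in\mathbb Z^k$ and $\xi\ge0$. Since all $b_i\ge0$, we obtain:

- for outer $v$, $a_{i(v)}\cdot w\ge0$;
- for inner $v$, $a_i\cdot w>0$ for at least one $i\in\{i(v),i'(v)\}$.

Choose $\delta>0$ so small that $x+\delta w\notin v+RP$ for all $v\in\Lambda\setminus V$. By the second property, also $x+\delta w\notin v+RP$ for every inner $v$.

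The integer point $y_n=x_n+\lfloor\delta\lambda_n\rfloor w$ lies in $L_n+D_nP$ by hypothesis. Since $y_n/\lambda_n$ is bounded, along a subsequence $y_n\in v_n+D_nP$ for a fixed $v\in\Lambda$. Then $x+\delta w\in v+RP$, so $v$ is outer. But in that case
$$a_{i(v)}\cdot(y_n-v_n)\ge a_{i(v)}\cdot(x_n-v_n)>D_nb_{i(v)},$$
a contradiction. $\square$

## 5. Proof of Theorem A

Put $\lambda=N^{1/k}$ and $\tau=\lambda/\log N$. Let $L=\{z\in\mathbb Z^k:\sum z_j\bar s_j=0\}$.

A tuple generates $G$ exactly when its image generates $A$, so the image of $S$ is a uniform generating tuple of $A$. Each subgroup of $\mathbb Z^k$ with quotient isomorphic to $A$ is the kernel of exactly $|\operatorname{Aut}A|$ surjections onto $A$. Hence $L$ is uniform among these subgroups. We use the following results of Shapira and Zuck [SZ, Lemmas 3.3 and 4.3, and the proof of Corollary 3.5].

> If $A$ has rank less than $k$ and $N\to\infty$, then $L/\lambda$ converges in distribution to a Haar-random unimodular lattice $\Lambda$. Moreover $D=R(L)+O_k(1)$ and $D^+=R^+(L)+O_k(1)$, and the functions $R,R^+$ are continuous.

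By (1), we can fix $\rho>r$ and $\delta>0$ such that $\rho^c\le N^{1/k-\delta}$ for all large $N$. Since $D/\lambda$ is bounded in probability, the quantity $T$ of Theorem C satisfies
$$2T\le\tau\quad\text{whp}.\tag{4}$$

**Part 2** follows at once from the quoted results, Theorem C and (4).

For the other two parts, we claim that the following statements hold whp.

**(L1)** Every element of $A$ has a representative $z$ such that either $|z|_1\le D-\tau$, or $|z|_1\le D$ and $\min_j|z_j|\ge\tau$.

**(L2)** Every element of $A$ has a representative $z\ge0$ with $|z|_1\le D^+$ and with $z_j\ge\tau$ for all but at most one $j$.

**(L3)** No nonzero $v\in L$ with $|v|_1\le2D^+$ has a zero coordinate.

These statements depend only on $L$. By Skorokhod's representation theorem, we may assume that $L/\lambda\to\Lambda$ almost surely. Almost surely $\Lambda$ is generic, $D/\lambda\to R(\Lambda)>0$, and $D^+/\lambda\to R^+(\Lambda)>0$. It suffices to prove that the three statements hold eventually along every such sequence.

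Statement (L3) follows from (3), since a bounded region contains only finitely many vectors of $\Lambda$. Statement (L2) follows from Proposition 6 for $P_+$.

For (L1), apply Proposition 6 to $P_0$, whose facet inequalities are $\sigma\cdot y\le1$ for $\sigma\in\{\pm1\}^k$. The two largest values of $\sigma\cdot z$, counted with multiplicity, are $|z|_1$ and $|z|_1-2\min_j|z_j|$. So eventually every class has a representative with
$$|z|_1\le D\qquad\text{and}\qquad |z|_1-2\min_j|z_j|\le D-3\tau.$$
This implies (L1), and proves the claim.

**Part 1.** Assume (4) and (L1). Given $g\in G$, take the representative $z$ of $\bar g$ provided by (L1). Apply (C2) in the first case and (C3) in the second. In both cases $g$ has length at most $D$.

**Part 3, necessity.** Assume (L3) and $\operatorname{diam}^+(G,S)=D^+$. Choose an element of $A$ at directed distance exactly $D^+$ from $0$, and represent it by $y\ge0$ with $|y|_1=D^+$. Fix $j$.

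Suppose that $z\ge0$, $|z|_1\le D^+$ and $z\equiv y+e_j\pmod L$. Then $z_j=0$, since otherwise $z-e_j$ would be a shorter nonnegative representative of the class of $y$. By (L3), there is at most one such $z$.

Therefore every element of the coset of $G'$ lying over $y+e_j$ is a positive word with this one content $z$. These words do not involve $s_j$, so they lie in a single coset of $K_j'$. Hence $K_j'=G'$.

**Part 3, sufficiency.** Let $D_j$ be the undirected diameter of $\langle\bar s_i:i\ne j\rangle\le A$ with respect to these $k-1$ generators. We first show that $D_j/N^{1/(k-1)}$ is bounded in probability.

Let $L_j\subset\mathbb Z^{k-1}$ be the lattice of relations among these generators. Its dual $L_j^*$ is the union of the classes
$$(\chi(\bar s_i))_{i\neq j}+\mathbb Z^{k-1},\qquad\chi\in\operatorname{Hom}(A,\mathbb R/\mathbb Z).$$

Suppose first that the $\bar s_i$ are independent and uniform. If $\chi$ has order $n$, the values $\chi(\bar s_i)$ are independent and uniform in $\frac1n\mathbb Z/\mathbb Z$. Consider the probability that the class of $\chi$ contains a nonzero vector of supremum norm at most $\eta$. It is zero if $n\eta<1$. Otherwise it is at most $((2n\eta+1)/n)^{k-1}\le(3\eta)^{k-1}$. So $L_j^*$ contains such a vector with probability at most $N(3\eta)^{k-1}$.

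Put $r_p=\dim A/pA$, so that $r_p\le k-1$. Independent uniform elements $\bar s_1,\dots,\bar s_k$ generate $A$ with probability
$$\prod_{p\mid N}\prod_{i=0}^{r_p-1}(1-p^{i-k})\ge\prod_{i=2}^k\zeta(i)^{-1}.\tag{5}$$
Conditioning on generation therefore costs only a constant factor.

By the transference theorem [Ban], the covering radius of a lattice, multiplied by the length of a shortest nonzero dual vector, is bounded in terms of the dimension. Since $D_j$ is at most the $\ell^1$ covering radius of $L_j$, we conclude that
$$\mathbb P\big(D_j>MN^{1/(k-1)}\big)=O_k(M^{-(k-1)})\qquad(M>0).$$
As $k\ge3$, we have $1/(2(k-1))<1/k$. Thus $(\sqrt{D_j}+\rho^c)/\tau\to0$ in probability for every $j$.

Now suppose $K_j'=G'$ for all $j$. Then $K_j/K_j'$ is a subgroup of $A$, so $K_j$ has rank at most $r\le k-1$. Its class is at most $c$, and its abelianisation has diameter $D_j$.

Apply Theorem C to each $K_j$ with its $k-1$ generators. Outside an event of probability $o(1)$, this gives for every $j$ a content $m^{(j)}$ that is full for $K_j$, has $j$-th coordinate zero, and satisfies $|m^{(j)}|_1\le\tau$. Since $K_j'=G'$, it is also full for $G$. Every representative $z$ in (L2) satisfies $z\ge m^{(j)}$ for some $j$, and is therefore full by (C1). Hence $\operatorname{diam}^+(G,S)=D^+$. $\square$

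**Proof of Corollary D.** The group has rank and class $d-1$, and $A=(\mathbb Z/q\mathbb Z)^{d-1}$. So Theorem A applies.

If $q$ is prime, then $k-1\ge d-1$ independent uniform vectors span $A$ with probability $1-O(1/q)$. By (5), whp $K_j=G$ for all $j$, and part 3 gives equality.

If $q$ is even, the image of $S$ in $A/2A$ is a uniform generating tuple, because the conditions for generation at different primes are independent. So, with probability bounded below, the $(1,2)$-entries of $s_1,\dots,s_{k-1}$ are all even. On this event the $(1,3)$-entry modulo $2$ is a homomorphism on $K_k$, and hence vanishes on $K_k'$. It does not vanish on $G'$. Thus $K_k'\neq G'$, and part 3 applies. $\square$

## 6. Sharpness

**Proof of Theorem B.** Take the free associative algebra $\mathbb F_2\langle X_1,\dots,X_r\rangle$ modulo all monomials of degree greater than $c$. Let $E_c$ be the group of units generated by the elements $1+X_i$. It is a finite $2$-group of class at most $c$. Its generators have order at most $2c$, so $|E_c^{\rm ab}|\le(2c)^r$.

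A basic commutator of weight $c$ in these generators equals $1$ plus the corresponding Lie polynomial. These polynomials are linearly independent over $\mathbb F_2$, and by Witt's formula there are $(1+o(1))r^c/c$ of them as $c\to\infty$ [Re, Chapter 4]. Thus $E_c$ has class exactly $c$, and
$$\log_2|E_c|\ge(1+o(1))\,r^c/c.$$

Choose odd integers $n_c\sim(r^c/c^3)^k$, and put $G=E_c\times\mathbb Z/n_c\mathbb Z$. This group has class $c$. It has rank at most $r$, since the two factors have coprime orders. Moreover $\log N\sim kc\log r$, and $N^{1/k}=O(r^c/c^2)$ because $r<k$.

For any generating $k$-tuple, counting words gives
$$\operatorname{diam}(G,S)\ge\frac{\log|G|}{\log(2k+1)}\gg_k\frac{r^c}{c}.$$
Hence $N^{-1/k}\operatorname{diam}(G,S)\gg_k c\to\infty$. $\square$

The groups $E_c$ themselves have $D\le(2c)^r$ and diameter $\gg_k r^c/c$. So Theorem C fails for every $\rho<r$.

Finally, the term $\sqrt D$ is needed for general generating tuples, although by Theorem A the undirected error vanishes for random ones.

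**Proposition 7.** *There are groups of class $2$ with generating $4$-tuples for which $D\to\infty$ and $\operatorname{diam}(G,S)-D\gg\sqrt D$.*

*Proof.* Let $q$ be odd, and put
$$L=\{qz:z\in\mathbb Z^4,\ z_1+z_2\text{ and }z_3+z_4\text{ even}\}.$$
Let $G$ be the set $(\mathbb Z^4/L)\times\bigwedge^2(\mathbb Z/q\mathbb Z)^4$, with multiplication
$$(v,\omega)(v',\omega')=(v+v',\ \omega+\omega'+v\wedge v').$$
Take $s_j=(e_j,0)$. Since $q$ is odd, these elements generate $G$, and $G'$ is the second factor. We have $D=2q$, because the $\ell^1$ balls of radius $q$ centred at the lattice spanned by $(q,\pm q)$ tile the plane.

The class of $(q,0,q,0)$ has $16$ representatives of norm $2q$, each with two zero coordinates. All its other representatives have norm at least $4q$.

Consider a word of length at most $2q+t$ lying over this class, where $t<2q$. Its vector of exponent sums is one of the $16$ representatives. If $a,b$ are the zero coordinates of that vector, the letters $s_a^{\pm1},s_b^{\pm1}$ occur at most $t$ times in total. The coefficient of $e_a\wedge e_b$ in the value of the word is therefore the residue of an integer of absolute value at most $t^2$.

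Such words cover a proportion at most $16(2t^2+1)/q$ of this coset of $G'$. Covering the whole coset thus requires $t\gg\sqrt q$. $\square$

## References

[Bab] L. Babai, *On the diameter of Eulerian orientations of graphs*, Proc. 17th ACM–SIAM Symposium on Discrete Algorithms (2006), 822–831.

[Ban] W. Banaszczyk, *New bounds in some transference theorems in the geometry of numbers*, Math. Ann. 296 (1993), 625–635.

[BT] E. Breuillard and M. Tointon, *Nilprogressions and groups with moderate growth*, Adv. Math. 289 (2016), 1008–1055.

[EP] D. El-Baz and C. Pagano, *Diameters of random Cayley graphs of finite nilpotent groups*, J. Group Theory 24 (2021), 1043–1053; arXiv:2002.08870.

[Ha] M. Hall, *The Theory of Groups*, Macmillan, 1959.

[HH] J. Hermon and X. Huang, *Cutoff for random Cayley graphs of nilpotent groups*, arXiv:2403.12355 (2024).

[HHS] J. Hermon, X. Huang and J. Salez, *Cutoff for random walks on nilpotent groups*, arXiv:2610.35561 (2026).

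[HT] J. Hermon and S. Thomas (Olesker-Taylor), arXiv:1911.02974 (2019 version), Conjecture 7.

[MS] J. Marklof and A. Strömbergsson, *Diameters of random circulant graphs*, Combinatorica 33 (2013), 429–466.

[Re] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[SZ] U. Shapira and R. Zuck, *Asymptotic metric behavior of random Cayley graphs of finite abelian groups*, Combinatorica 39 (2019). Numbering follows arXiv:1607.05022.
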